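\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathsf T}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Products of Neumann eigenvalues]{Sharp bounds for products and shifted products of Neumann eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Om\subset\R^n$, $n\ge2$, be a nonempty bounded open Lipschitz set with Neumann eigenvalues $0=\mu_0\le\mu_1\le\cdots$. For $k\in\{1,2\}$ and a ball $B_R$ of volume $|\Om|/k$, we prove
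\[
 \prod_{j=k}^{n+k-1}\mu_j(\Om)\le\mu_1(B_R)^n,
\]
with equality exactly for disjoint unions of $k$ equal balls. The case $k=2$ replaces the harmonic mean by the geometric mean in the Euclidean theorem of Chen and Yang. The case $k=1$ proves Polterovich's product conjecture and extends it to every dimension. No higher power mean satisfies these bounds in all dimensions. On the sphere and in hyperbolic space we strengthen the Chen--Yang inequality to a resolvent inequality.
\end{abstract}

\maketitle

\section{Introduction}
For a bounded open Lipschitz set $\Om$, consider the problem
\[
 -\Delta\varphi=\mu\varphi\quad\text{in }\Om,\qquad \partial_\nu\varphi=0\quad\text{on }\partial\Om .
\]
Its eigenvalues, repeated according to multiplicity, are denoted by $0=\mu_0(\Om)\le\mu_1(\Om)\le\cdots$. The set may be disconnected, and negative powers of $0$ are read as $+\infty$.

\subsection{Reciprocal sums for one and two balls}
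Szeg\H o \cite{Sz} and Weinberger \cite{We} showed that the ball maximizes $\mu_1$ at fixed volume. Ashbaugh and Benguria \cite{AB} conjectured that it also maximizes the harmonic mean of $\mu_1,\dots,\mu_n$. After the $(n-1)$-term result of Xia and Wang \cite{XW}, this was proved by He, Li and Tang \cite{HLT}. You and Zhang \cite{YZ} treated curved space forms.

The maximizer of $\mu_2$ is a pair of equal balls. This is due to Girouard, Nadirashvili and Polterovich \cite{GNP} for simply connected planar domains, to Bucur and Henrot \cite{BH} in $\R^n$, to Freitas and Laugesen \cite{FL} in $\mathbb H^n$, and to Bucur, Martinet and Nahon \cite{BMN} on $\mathbb S^n$. Answering a question in \cite{BMN}, Chen and Yang \cite{CY} proved in all three geometries that
\begin{equation}\label{eq:CY}
 \sum_{j=2}^{n+1}\frac1{\mu_j(\Om)}\ge\frac n{\mu_1(B_R)},\qquad |B_R|=\frac{|\Om|}2 .
\end{equation}
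Liu, Long and Zou \cite{LLZ} obtained an analogue for simply connected surfaces with curvature bounded above.

\subsection{Beyond the harmonic mean}
Polterovich conjectured that the disk maximizes the product $\mu_1\mu_2$ at fixed area. A proof for simply connected domains was announced in a seminar abstract of Enache \cite{En}, but we do not know of a published version. Related estimates appear in \cite{EP}, and eigenvalue means on triangles are studied in \cite{LS,DS}.

The closest general results are those of Li and Wang \cite{LW}, for the one-ball problem. They showed that the ball minimizes $\sum_{j=1}^n(\mu_j^{-1}+c\mu_j)$ when $|c|$ is small. For planar domains of area $\pi$ they also proved a constraint equivalent to minimality of $\sum_{j=1}^2(\mu_j+1)^{-1}$ at the disk. Like \cite{HLT,CY}, they use Weinberger's radial trial functions. Their estimates do not give the product bound.

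\subsection{Main results}
We prove the product inequality for both problems and in every dimension.

\begin{theorem}\label{thm:main}
Let $n\ge2$ and $k\in\{1,2\}$. Let $\Om\subset\R^n$ be a nonempty bounded open set with Lipschitz boundary, and let $B_R$ be a ball with $|B_R|=|\Om|/k$. Then
\begin{equation}\label{eq:main}
 \prod_{j=k}^{n+k-1}\mu_j(\Om)\le\mu_1(B_R)^n .
\end{equation}
Equality holds exactly when $\Om$ is a disjoint union of $k$ balls of radius $R$.
\end{theorem}

The arithmetic--geometric mean inequality gives the following consequence. For $p=1$ it is the theorem of \cite{HLT} when $k=1$ and the Euclidean case of \eqref{eq:CY} when $k=2$. Those results yield only the range $p\ge1$.

\begin{corollary}
In the setting of Theorem~\ref{thm:main}, for every $p>0$,
\[
 \sum_{j=k}^{n+k-1}\mu_j(\Om)^{-p}\ge n\,\mu_1(B_R)^{-p},
\]
with the same equality case.
\end{corollary}

The geometric mean is the highest power mean for which the bound holds in all dimensions.

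\begin{proposition}\label{prop:sharp}
Let $p>0$ and $k\in\{1,2\}$. For every sufficiently large $n$ there is a bounded convex domain $\Om\subset\R^n$ such that $\sum_{j=k}^{n+k-1}\mu_j(\Om)^p>n\,\mu_1(B_R)^p$, where $|B_R|=|\Om|/k$.
\end{proposition}

Our proof of Theorem~\ref{thm:main} uses the affine structure of $\R^n$, and we do not obtain the product bound on $\mathbb S^n$ or $\mathbb H^n$. There we prove a more modest improvement of \eqref{eq:CY}, analogous to the planar constraint of Li and Wang. Write $\sn_\kappa R=\sinh R,\ R,\ \sin R$ for $\kappa=-1,0,1$.

\begin{theorem}\label{thm:curved}
Let $\Om$ be a nonempty bounded open Lipschitz set in the simply connected space form of dimension $n\ge2$ and curvature $\kappa\in\{-1,0,1\}$, with $|\Om|<|\mathbb S^n|$ if $\kappa=1$. Let $B_R$ be a geodesic ball of volume $|\Om|/2$, and put $\gamma=(\sn_\kappa R)^{-2}$. Then
\[
 \sum_{j=2}^{n+1}\frac1{\mu_j(\Om)+\gamma}\ge\frac n{\mu_1(B_R)+\gamma}.
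\]
\end{theorem}

This implies \eqref{eq:CY} by Jensen's inequality for the increasing convex function $x/(1-\gamma x)$.

To prove Theorem~\ref{thm:main} we replace Weinberger's ball by an ellipsoid whose axes are determined by the eigenvalues of $\Om$. On the ellipsoid we use a cubic gradient field with two small corrections, and we extend it by nearest-point projection. Its coefficients come from an orthogonal matrix, which makes the leading error cancel on the boundary. A Borsuk--Ulam argument then selects the fold, the center and the directions of the axes together.

Sections~\ref{sec:radial} and~\ref{sec:matrix} contain the radial and matrix estimates. Section~\ref{sec:field} constructs the field and proves a mass transplantation inequality for it. Section~\ref{sec:fold} gives the folding construction. Theorem~\ref{thm:main} is proved in Sections~\ref{sec:proof} and~\ref{sec:equality}, and the two remaining statements in Section~\ref{sec:last}.

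\section{Notation and radial eigenfunctions}\label{sec:radial}
Let $B\subset\R^n$ be the unit ball, and set
\[
 \lambda=\mu_1(B),\quad d=\lambda+1-n,\quad b=3-d,\quad
 \sigma=\frac1{2(\lambda+1)},\quad u=n\sigma=\frac12-d\sigma,\quad D=(n+2)(n+4).
\]
The number $\sqrt\lambda$ is the first positive zero of $(r^{1-n/2}J_{n/2}(r))'$. To three decimals,
\begin{equation}\label{eq:values}
 \lambda=3.390,\ 4.333,\ 5.290,\ 6.256,\ 7.229,\ 8.206\qquad(n=2,\dots,7).
\end{equation}

Fix $q_1,\dots,q_n>0$ with $\prod q_i=1$, and put
\[
 z_i=q_ix_i^2,\qquad \rho=\sum_iz_i,\qquad s=1-\rho,\qquad \zeta=z/\rho,\qquad \mathcal E=\{x:\rho\le1\}.
\]
Then $|\mathcal E|=|B|$. We write $\av{\cdot}$ for the average over $\mathcal E$. For every $q$, the vector $(z,s)$ has the Dirichlet distribution with parameters $(\frac12,\dots,\frac12,1)$. In particular $\rho$ and $\zeta$ are independent, and
\begin{equation}\label{eq:moments}
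\begin{gathered}
 \av{\zeta_i\zeta_j}=\frac{1+2\delta_{ij}}{n(n+2)},\qquad D\av{z_iz_j}=1+2\delta_{ij},\qquad D\av{sz_i}=2,\\
 D\av{s^2z_i}=\frac8{n+6},\qquad D\av{sz_iz_j}=\frac{2(1+2\delta_{ij})}{n+6}.
\end{gathered}
\end{equation}

The eigenfunctions of $B$ for $\lambda$ have the form $x_ih_*(1-|x|^2)$, where $h_*$ is entire and
\begin{equation}\label{eq:ode}
 4(1-s)h_*''-2(n+2)h_*'+\lambda h_*=0,\qquad h_*(0)=1,\quad h_*'(0)=\tfrac12 .
\end{equation}
We interpolate between $h_*$ and its linear part $h_\circ=1+s/2$. For $t\in[0,1]$ define
\[
 f=t(h_*-h_\circ),\qquad h=h_\circ+f,\qquad \ell=2f',\qquad \beta=2h'=1+\ell,
\]
\[
 F_t=(\lambda\rho-n)h^2+2\rho h\beta-\rho^2\beta^2 .
\]
When all $q_i=1$, we have $F_t=\lambda|hx|^2-|\nabla(hx)|^2$. At $s=0$ we have $F_t=d$.

\begin{lemma}\label{lem:radial}
We have $2\le d\le\frac52$, and the following hold for $0\le s\le1$.
\begin{enumerate}
\item $0\le f\le0.15\,bs^2$, $\ f\le\ell$, and $1\le\beta\le h\le e^{s/2}\le1+0.65s$.
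\item $d-F_t\ge(n-1)s(1+s)+\frac12d^2s^2$.
\item There is $\delta=\delta(n)$, with $D\delta\le(n-1)/10$, such that $\av{\rho^2\ell^2}=t^2\delta$ and $\av{F_t}\ge-(1-t)^2\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The product formula for $J_{n/2}$ gives $h_*=\prod_m(1+\alpha_ms)$ with $\alpha_m=\lambda/(j_{n/2,m}^2-\lambda)>0$ and $\sum\alpha_m=\frac12$. Hence the Taylor coefficients of $h_*$ satisfy
\begin{equation}\label{eq:coeff}
 0\le2(j+1)h_{j+1}\le h_j ,
\end{equation}
and so do those of $h$. By \eqref{eq:ode}, $8h_2=b$ and $48h_3=(n+5)b-(n+2)$. Thus \eqref{eq:coeff} gives
\[
 \frac{n+2}{n+5}\le b\le\frac{n+2}{n+4},
\]
which implies the bounds on $d$. It also gives $h_j\le b/(2^jj!)$ for $j\ge2$. Since $e^{s/2}\le1+s/2+0.15s^2$, we obtain (1) and $\ell\le\frac12tbs(1+0.3s)$.

For (2), write
\[
 d-F_t=(n-1)sh^2+d(1-\rho h^2)+(h-\rho\beta)^2 .
\]
The series $h-\rho\beta=(h-\beta)+s\beta$ has nonnegative coefficients, and its linear coefficient is $(3-tb)/2\ge d/2$. So $h-\rho\beta\ge ds/2$. Integrating $(1-\rho h^2)'=h(h-\rho\beta)$ gives $1-\rho h^2\ge ds^2/4$. Together with $h^2\ge1+s$, this proves (2).

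For (3) we may take all $q_i=1$. Put $f_*=h_*-h_\circ$ and $\delta=\av{4\rho^2f_*'^2}$. We have
\[
 |\nabla(f_*x)|^2=\operatorname{div}(f_*^2x)+4\rho^2f_*'^2,
\]
and $f_*=0$ on $\partial B$, so $\delta=\av{|\nabla(f_*x)|^2}$. The field $h_*x$ lies in the kernel of the form $\av{\lambda|V|^2-|\nabla V|^2}$, and $hx=h_*x-(1-t)f_*x$. Therefore $\av{F_t}\ge-(1-t)^2\delta$. Finally,
\[
 D\delta\le\frac{Db^2}4\av{\rho^2s^2(1+0.3s)^2}
 \le\frac{2b^2n(n+2)(n+14)}{(n+6)(n+8)(n+10)} .
\]
For $n=2,3$ this is less than $(n-1)/10$, because $b<0.611$ and $b<0.668$ respectively. For $n=4+m$ with $m\ge0$, insert $b\le(n+2)/(n+4)$ and clear denominators. The required inequality becomes
\[
 m^6+35m^5+424m^4+2516m^3+9008m^2+19776m+11520\ge0 .\qedhere
\]
\end{proof}

\section{Matrix tools}\label{sec:matrix}
Let $\1=(1,\dots,1)^\T$, $J=\1\1^\T$, $U=I+\sigma J$ and $Q=\operatorname{diag}(q_i)$. Matrix norms are Hilbert--Schmidt norms. Define $C$ by
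\[
 I+\sigma C=(QU^2Q)^{1/2}Q^{-1}.
\]
Square roots of this form are familiar from the optimal coupling of two covariance matrices \cite{OP}. Since $U^2\succeq I$, monotonicity of the square root shows that $CQ$ is symmetric positive semidefinite. Thus $C$ is diagonally similar to a positive semidefinite matrix. With $c_i=C_{ii}\ge0$, we have
\begin{equation}\label{eq:sym}
 q_jC_{ij}=q_iC_{ji},\qquad 0\le C_{ij}C_{ji}\le c_ic_j .
\end{equation}
Moreover $(I+\sigma C)^\T(I+\sigma C)=U^2$, that is,
\begin{equation}\label{eq:riccati}
 C+C^\T+\sigma C^\T C=(2+u)J .
\end{equation}
Hence $O=(I+\sigma C)U^{-1}$ belongs to $SO(n)$. Put
\[
\begin{gathered}
 A=(O-I)/\sigma,\qquad a=A\1,\qquad r_i=-A_{ii},\qquad X=\|A\|^2,\qquad Y=\sigma|a|^2,\\
 E=C-J=A+\sigma a\1^\T,\qquad \eps_i=c_i-1=\sigma a_i-r_i .
\end{gathered}
\]
The matrix $A$ is normal and $A+A^\T=-\sigma A^\T A$. Consequently
\begin{equation}\label{eq:traces}
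\begin{gathered}
 r_i=\frac\sigma2|Ae_i|^2,\qquad \sum r_i=\frac{\sigma X}2,\qquad \sum a_i=-\frac Y2,\\
 \sum\eps_i=-\frac\sigma2(X+Y),\qquad \|E\|^2=X+(2+u)Y .
\end{gathered}
\end{equation}
Since $O\in SO(n)$, the nonzero eigenvalues of $A^\T A$ have even multiplicity. So
\begin{equation}\label{eq:YX}
 A^\T A\preceq\tfrac12XI,\qquad Y\le\tfrac12uX .
\end{equation}

\begin{lemma}\label{lem:entries}
For each $i$, we have $1-u\le c_i\le c_+:=1+(n-1)\sigma/2$ and $a_i\le n-1$.
\end{lemma}

\begin{proof}
Equation \eqref{eq:riccati} gives $C_{ij}+C_{ji}=c_i+c_j+\frac\sigma2|C(e_i-e_j)|^2\ge0$. By \eqref{eq:sym}, all entries of $C$ are therefore nonnegative. Using \eqref{eq:riccati} again,
\[
 2c_i+\sigma c_i^2\le2+u,\qquad (1+\sigma c_i)C_{ij}\le2+u .
\]
The first inequality gives $c_i\le c_+$. The second gives $C_{ij}\le2+u$, and $C_{ij}\le2+u-\sigma$ if $\eps_i>0$. Whatever the sign of $\eps_i$, it follows that
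\[
 (1+u)a_i=\eps_i+\sum_{j\ne i}(C_{ij}-1)\le(n-1)(1+u).
\]

The matrix $S=I+\sigma C$ is diagonally similar to a positive definite matrix, so $(S^{-1})_{ii}\ge1/S_{ii}$. Since $S^{-1}S^{-\T}=U^{-2}$,
\[
 (1+\sigma c_i)^{-2}\le(U^{-2})_{ii}=1-2\sigma c_-,\qquad c_-:=\frac{2+u}{2(1+u)^2}.
\]
Hence $c_i\ge c_-+\frac32\sigma c_-^2$. The difference
\[
 1-u-c_-=\frac{u(1-2u-2u^2)}{2(1+u)^2}
\]
is negative if $u\ge\frac25$. If $u\le\frac25$, then $\sigma\ge(1-2u)/5$ and $(2+u)/(1+u)\ge\frac53$ give
\[
 \frac32\sigma c_-^2\ge\frac{5(1-2u)}{24(1+u)^2}\ge1-u-c_- .\qedhere
\]
\end{proof}

The gain from anisotropy will be measured by the numbers
\[
 T_{ij}=\tfrac12(c_i^2+c_j^2)-C_{ij}C_{ji}\ge0,\qquad T_{ii}=0 .
\]

\begin{lemma}\label{lem:trace}
Let $u'=u$ if $n\ge3$ and $u'=u/4$ if $n=2$. Then $\sum c_i^2\le n$, and
\begin{align}
 \sum_{i,j}T_{ij}&\ge(1-u)X+3Y+n|\eps|^2-\tfrac14u^2(X+Y),\label{eq:T}\\
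 |\eps|^2&\le\sigma\bigl(\tfrac23u'X+\tfrac43Y\bigr).\label{eq:eps}
\end{align}
\end{lemma}

\begin{proof}
The eigenvalues of $C$ are nonnegative and $\det(I+\sigma C)=1+u$. So $\sigma\tr C\ge\log(1+u)\ge u-u^2/2$. With \eqref{eq:traces} this gives
\begin{equation}\label{eq:trE}
 (\tr E)^2\le\tfrac14u^2(X+Y).
\end{equation}
Put $N=A^\T A$. By normality and \eqref{eq:YX},
\[
 \tfrac12\bigl(A^2+(A^\T)^2\bigr)=-N+\tfrac12\sigma^2N^2\preceq-(1-\sigma^2X/4)N .
\]
Since $\tr E^2=\tr A^2+2\sigma\1^\T A^2\1+\sigma^2Y^2/4$, we get
\[
 -\tr E^2\ge(1-\sigma^2X/4)(X+2Y)-\sigma^2Y^2/4=X+2Y-(\tr E)^2 .
\]
Substituting this and \eqref{eq:trE} into
\[
 \sum T_{ij}=n|\eps|^2+2n\tr E-2\,\1^\T E\1-\tr E^2=n|\eps|^2-uX+Y-\tr E^2
\]
proves \eqref{eq:T}.

Since $r_i\ge0$ and $\eps_i\ge-u$,
\[
 |\eps|^2=\sigma a\cdot\eps-r\cdot\eps\le\sqrt{\sigma Y}\,|\eps|+\tfrac12u\sigma X .
\]
Bounding the first term on the right by $\frac12(\sigma Y+|\eps|^2)$ gives $|\eps|^2\le-2\sum\eps_i$, that is, $\sum c_i^2\le n$. Bounding it by $\sigma Y+\frac14|\eps|^2$ gives \eqref{eq:eps} for $n\ge3$.

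If $n=2$, then $N=\frac12XI$, so $r_1=r_2$ and $Y=\sigma X$. By \eqref{eq:trE},
\[
 |\eps|^2=\tfrac12(\tr E)^2+\tfrac12\sigma^2(a_1-a_2)^2\le\tfrac12\sigma^2(1+\sigma)X+\sigma^2X\le\tfrac53\sigma^2X,
\]
which is \eqref{eq:eps}.
\end{proof}

The last estimate relates $E$ to the ratios of the $q_i$. Set
\[
 \tau_{ij}=\frac{q_i-q_j}{q_i+q_j},\qquad
 K_{ij}=\frac12\Bigl(\frac{q_i}{q_j}+\frac{q_j}{q_i}\Bigr)-1=\frac{2\tau_{ij}^2}{1-\tau_{ij}^2},\qquad
 \Gamma=\frac{\sum_{i,j}K_{ij}}{n(n+2)} .
\]

\begin{lemma}\label{lem:Gamma}
We have $(n-1)\Gamma/(1+\Gamma)\le\|E\|^2$. In particular $X>0$ unless all $q_i=1$.
\end{lemma}

\begin{proof}
Let $\Sigma=\sum_{i,j}\tau_{ij}^2$. By \eqref{eq:sym}, $(C_{ij},C_{ji})=c\,(1+\tau_{ij},1-\tau_{ij})$ for some number $c$. Hence
\[
 E_{ij}^2+E_{ji}^2=2(c-1)^2+2c^2\tau_{ij}^2\ge\tau_{ij}^2,
\]
and $\Sigma\le2\|E\|^2$.

Order the $q_i$ increasingly and put $e=1-\tau_{n1}^2$. For $1<j<n$ let $x=\tau_{nj}$ and $y=\tau_{j1}$. The addition formula for $\tanh$ gives
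\[
 e=\frac{1-x^2-y^2+x^2y^2}{(1+xy)^2}\ge\frac{1-x^2-y^2}2 .
\]
Therefore
\[
 \Sigma\ge2(1-e)+2(n-2)(1-2e)\ge2(n-1)-\tfrac12n(n+2)e .
\]
Since $\Gamma\le2\Sigma/(n(n+2)e)$, we conclude that
\[
 \frac\Gamma{1+\Gamma}\le\frac\Sigma{\frac12n(n+2)e+\Sigma}\le\frac\Sigma{2(n-1)} .\qedhere
\]
\end{proof}

\section{Mass transplantation on ellipsoids}\label{sec:field}
From now on $t=1/(1+\Gamma)$. Define
\[
 \eta=(O-I)\bigl(h_\circ\1-(\lambda+1)z\bigr)=\sigma h_\circ a-\tfrac12Az,\qquad
 H_i=h+\eta_i,\qquad w_i=\frac{\lambda+1}{\lambda^2}\eps_i^2 .
\]
Let $\pi$ be the nearest-point projection onto $\mathcal E$. Our trial field and its energy defect are
\begin{equation}\label{eq:G}
 G_i=\Bigl(x_i\sqrt{H_i^2+w_i}\Bigr)\circ\pi,\qquad
 \mathcal F=\sum_{i=1}^n\bigl(\lambda q_iG_i^2-|\nabla G_i|^2\bigr).
\end{equation}
Each $G_i$ is bounded and Lipschitz. It is odd in $x_i$, even in the other variables, and satisfies $x_iG_i\ge0$. If all $q_i=1$, then $A=0$, $t=1$, and $G$ is Weinberger's field.

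\begin{proposition}\label{prop:transplant}
If $\alpha:\R^n\to[0,1]$ is measurable and $\int\alpha=|B|$, then $\int\mathcal F\alpha\ge0$. Equality forces $q_1=\dots=q_n=1$ and $\alpha=\1_B$ almost everywhere.
\end{proposition}

The proof occupies the rest of this section.

\subsection{A pointwise lower bound}
Put $\lambda_0=\min\{\lambda,6\}$, $v=\sigma|Az|^2$, $w=\sum w_i$ and $\eps^2=(\eps_i^2)_i$. Define
\[
\begin{gathered}
 T=\sum T_{ij}z_iz_j,\qquad K=\sum K_{ij}z_iz_j,\\
 L=s(\lambda h+3\beta)\,\sigma a\cdot z+\tfrac14\lambda_0sv-(3s+2f)\,r\cdot z+s\,\eps^2\cdot z,\\
 \Phi=F_t+L+T-\ell^2K .
\end{gathered}
\]

\begin{lemma}\label{lem:pointwise}
Almost everywhere, $\mathcal F\ge\Phi-w$ in $\mathcal E$ and $\mathcal F\ge d-w$ outside $\mathcal E$.
\end{lemma}

\begin{proof}
Let $F=\sum_i\bigl(\lambda q_i(x_iH_i)^2-|\nabla(x_iH_i)|^2\bigr)$ on $\mathcal E$. Since $-2\,\partial H_i/\partial z_j=C_{ij}+\ell$,
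\[
 F=\sum_i\bigl[(\lambda z_i-1)H_i^2+2z_iH_i(\beta+\eps_i)\bigr]-\sum_{i,j}z_iz_j\frac{q_j}{q_i}(C_{ij}+\ell)^2 .
\]
By \eqref{eq:sym}, the last sum equals
\[
 \rho^2\beta^2+2\rho\,\eps\cdot z+\rho\,\eps^2\cdot z-T+2\ell z^\T Ez+\ell^2K .
\]
Hence
\begin{equation}\label{eq:F}
 F=F_t+T-\ell^2K+L'+\sum_iz_i(\lambda\eta_i^2+2\eps_i\eta_i-\rho\eps_i^2),
\end{equation}
where
\[
 L'=2(\lambda h+\beta)z\cdot\eta-2h\,\1\cdot\eta-|\eta|^2+(3s+2f)\eps\cdot z-2\ell z^\T Ez .
\]
The orthogonality of $O$ gives
\[
 |\eta|^2=2(\lambda+1)z\cdot\eta-2h_\circ\1\cdot\eta,\qquad
 z\cdot\eta=h_\circ\sigma a\cdot z+\frac v4,\qquad
 z^\T Ez=\rho\,\sigma a\cdot z-\frac v2 .
\]
Use the first identity to eliminate $\1\cdot\eta$. Then insert the other two and $\eps=\sigma a-r$. The result is
\[
 L'=s(\lambda h+3\beta)\sigma a\cdot z+\Bigl(\frac{\lambda sh}{4h_\circ}+\frac{3\ell}2-\frac f{2h_\circ}\Bigr)v+\frac f{h_\circ}|\eta|^2-(3s+2f)r\cdot z .
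\]
By Lemma~\ref{lem:radial}(1), $L'\ge L-s\,\eps^2\cdot z$. Also $\lambda\eta_i^2+2\eps_i\eta_i\ge-\eps_i^2/\lambda$. So \eqref{eq:F} gives $F\ge\Phi-\lambda\sum w_iz_i$. For the smooth maps $V_i=(x_iH_i,\sqrt{w_i}\,x_i)$ this says that
\begin{equation}\label{eq:V}
 \sum_i\bigl(\lambda q_i|V_i|^2-|\nabla V_i|^2\bigr)\ge\Phi-w\quad\text{on }\mathcal E .
\end{equation}

Now $|G_i|=|V_i\circ\pi|$ and $\pi$ is $1$-Lipschitz, so $|\nabla G_i|\le|\nabla V_i|\circ\pi$ almost everywhere. Thus \eqref{eq:V} yields $\mathcal F\ge\Phi\circ\pi-w$. On $\partial\mathcal E$ we have $s=f=\ell=0$, and so $\Phi=d+T\ge d$.
\end{proof}

\subsection{The average over the ellipsoid}
Set
\[
 L_X=\sigma\Bigl(3-\frac{\lambda_0-1.2b}{n+6}\Bigr),\qquad
 L_Y=\Bigl(\frac12+2\sigma\Bigr)\Bigl(1+\frac{2.6}{n+6}\Bigr)-\frac{\lambda_0}{2(n+6)} .
\]

\begin{lemma}\label{lem:mean}
We have
\[
 D\av\Phi\ge\sum T_{ij}-L_XX-L_YY+2|\eps|^2-\tfrac1{10}\bigl(X+(2+u)Y\bigr).
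\]
\end{lemma}

\begin{proof}
Note that $\sigma(\lambda+3)=\frac12+2\sigma$. From \eqref{eq:moments}, \eqref{eq:traces} and Lemma~\ref{lem:radial}(1) we get
\[
\begin{gathered}
 D\av T=\sum T_{ij},\qquad D\av{s\,\eps^2\cdot z}=2|\eps|^2,\qquad D\av{sv}=\frac{4\sigma X+2Y}{n+6},\\
 D\av{(3s+2f)r\cdot z}\le\Bigl(3+\frac{1.2b}{n+6}\Bigr)\sigma X,\\
 D\av{s(\lambda h+3\beta)\sigma a\cdot z}\ge-\Bigl(\frac12+2\sigma\Bigr)\Bigl(1+\frac{2.6}{n+6}\Bigr)Y .
\end{gathered}
\]
By Lemma~\ref{lem:radial}(3), the choice of $t$, and Lemma~\ref{lem:Gamma},
\[
 D\av{F_t-\ell^2K}\ge-D\delta\bigl((1-t)^2+t^2\Gamma\bigr)=-D\delta\frac\Gamma{1+\Gamma}\ge-\frac{\|E\|^2}{10}.
\]
Adding these estimates proves the lemma.
\end{proof}

\subsection{Truncation at the boundary level}
Mass transplantation requires a minorant that is at most $d$ inside $\mathcal E$. We therefore estimate the cost of replacing $\Phi$ by $\min\{\Phi,d\}$.

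\begin{lemma}\label{lem:trunc}
We have $D\av{(\Phi-d)_+}\le\frac13\sum T_{ij}+M_nY$, where
\[
 M_n=\frac{(n+4)(\lambda+3)}{n(n-1)}\min\Bigl\{\frac n{64},\frac2{n+2}\Bigr\}.
\]
\end{lemma}

The proof uses two scalar inequalities, which are verified in Section~\ref{sec:constants}. Put
\[
 p_1=(n-1)(\tfrac34-\sigma)-u^2,\qquad p_2=(n-1)(\tfrac98+\tfrac\sigma2)+\tfrac12d^2+u^2 .
\]
Let $\bar\phi=\frac38$ for $n=2$, and $\bar\phi=\frac{n(n+3+4c_+^2)}{(n+4)(n+6)}$ for $n\ge3$. The inequalities are
\begin{align}
 I_1&:=(n-1)(13-28\sigma)+2d^2-12u^2-36\bigl(1-\tfrac1n\bigr)c_+^2>0,\label{eq:I1}\\
 I_2&:=0.87\,\frac{2p_1}{n+4}+0.38\,\frac{6p_1+4p_2}{(n+4)^2}-\bar\phi>0.\label{eq:I2}
\end{align}

\begin{proof}[Proof of Lemma~\ref{lem:trunc}]
Let $\xi=a\cdot\zeta/(n-1)$, so that $\xi\le1$ by Lemma~\ref{lem:entries}. Put
\[
 W=(n-1)(\tfrac12+2\sigma)s(1-\tfrac s2),\qquad
 Z_\theta=(n-1)s(1+s)+\tfrac12d^2s^2-u^2s\rho-\theta W .
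\]
Convexity and \eqref{eq:traces} give $v\le2r\cdot z$. Also $\eps_i^2\le u^2$ and $\rho\beta\le\rho h\le1-s/2$. Hence $L\le\xi_+W+u^2s\rho$, and Lemma~\ref{lem:radial}(2) gives
\[
 \Phi-d\le T-Z_0+\xi_+W .
\]
Moreover
\[
 0\le T\le\rho^2\phi,\qquad \phi:=\sum_ic_i^2\zeta_i(1-\zeta_i)\le\bigl(1-\tfrac1n\bigr)c_+^2 .
\]
As a polynomial in $s$, $Z_1$ has nonnegative coefficients, because $\sigma<\frac18$ and $u<\frac12$. Inequality \eqref{eq:I1} says that $Z_1>\rho^2(1-\frac1n)c_+^2$ at $s=\frac14$. It follows that $\Phi\le d$ for $s\ge\frac14$. Therefore
\begin{equation}\label{eq:split}
 (\Phi-d)_+\le T\Bigl(1-\frac{Z_{1/2}}{\rho^2\phi}\Bigr)_++\bigl(\xi-\tfrac12\bigr)_+W\,\1_{\{s\le1/4\}} .
\end{equation}

\emph{The second term.} Since $\av\xi\le0$, we have $(\xi-\frac12)_+\le\frac12(\xi-\av\xi)^2$. By \eqref{eq:moments} its average is at most $|a|^2/(n(n+2)(n-1)^2)$. The variable $s$ is independent of $\xi$ and has density $\frac n2(1-s)^{n/2-1}$, so
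\[
 \av{s\1_{\{s\le1/4\}}}\le\min\Bigl\{\frac n{64},\frac2{n+2}\Bigr\}.
\]
As $W\le(n-1)\sigma(\lambda+3)s$, the second term of \eqref{eq:split} has average at most $M_nY/D$.

\emph{The first term.} Fix $i\ne j$ and let $\mathbb E[\,\cdot\,]=D\av{z_iz_j\,\cdot\,}$, which is a probability average. It suffices to prove
\begin{equation}\label{eq:third}
 \mathbb E\Bigl(1-\frac{Z_{1/2}}{\rho^2\phi}\Bigr)_+\le\frac13 .
\end{equation}
Under $\mathbb E$, the variable $\omega=-\frac{n+4}2\log\rho$ is exponential with mean $1$ and is independent of $\zeta$. The law of $\zeta$ is Dirichlet, with parameter $\frac32$ in positions $i,j$ and $\frac12$ elsewhere. Hence, by Lemmas~\ref{lem:entries} and~\ref{lem:trace},
\[
 \mathbb E\phi=\frac{(n+3)\sum_lc_l^2+2n(c_i^2+c_j^2)}{(n+4)(n+6)}\le\bar\phi .
\]
We have $Z_{1/2}=p_1s+p_2s^2$. With $y=-\log\rho$, we also have $s/\rho^2\ge y+\frac32y^2$ and $s^2/\rho^2\ge y^2$. So \eqref{eq:I2} provides $\theta\in[0,1]$ such that
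\[
 \frac{Z_{1/2}}{\rho^2}\ge\bar\phi\Bigl(\theta\frac\omega{\gamma_1}+(1-\theta)\frac{\omega^2}{\gamma_2}\Bigr),\qquad \gamma_1=0.87,\quad\gamma_2=0.38 .
\]
For $m=1,2$, the layer-cake formula and Jensen's inequality give
\[
 \mathbb E\Bigl(1-\frac{\bar\phi\,\omega^m}{\gamma_m\phi}\Bigr)_+
 =\int_0^1\mathbb E\bigl[1-e^{-(\gamma_mx\phi/\bar\phi)^{1/m}}\bigr]dx
 \le\int_0^1\bigl(1-e^{-(\gamma_mx)^{1/m}}\bigr)dx .
\]
The last integral is $0.332\ldots$ for $m=1$ and $0.329\ldots$ for $m=2$. Convexity of the positive part now gives \eqref{eq:third}.
\end{proof}

Let
\[
 \chi=\frac D{2\lambda^2}-2\sigma-\frac23u=\frac D{2\lambda^2}-\frac{n+3}{3(\lambda+1)} .
\]
This number is positive, since $D/(2\lambda^2)>\frac12$ and $\lambda\ge n+1$. Combine Lemmas~\ref{lem:mean} and~\ref{lem:trunc} with \eqref{eq:T}, and subtract $Dw$. The total coefficient of $|\eps|^2$ is $-\chi/\sigma$. Applying \eqref{eq:eps}, we obtain
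\begin{equation}\label{eq:total}
 D\bigl(\av{\min\{\Phi,d\}}-w\bigr)\ge I_XX+I_YY,
\end{equation}
where
\[
 I_X=\frac23(1-u)-\frac{u^2}6-L_X-\frac23u'\chi-\frac1{10},\qquad
 I_Y=2-\frac{u^2}6-L_Y-\frac43\chi-M_n-\frac{2+u}{10}.
\]

\subsection{Verification of the constants}\label{sec:constants}
We check \eqref{eq:I1}, \eqref{eq:I2} and
\begin{equation}\label{eq:I3}
 I_X+\tfrac12u\min\{I_Y,0\}>0 .
\end{equation}
All these quantities are explicit functions of $n$ and $\lambda$. Substituting \eqref{eq:values} gives the following lower bounds, which allow for an error of $10^{-3}$ in $\lambda$.
\[
\begin{array}{c|cccccc}
 n&2&3&4&5&6&7\\\hline
 I_1&0.4&1.9&7&15&24&34\\
 I_2&0.003&0.009&0.03&0.04&0.06&0.07\\
 I_X&0.076&0.016&0.030&0.041&0.046&0.052\\
 I_Y&-0.48&-0.04&0.18&0.31&0.37&0.41
\end{array}
\]
Since $u/2<0.15$ for $n=2,3$, all three inequalities hold for $n\le7$.

Let $n\ge8$. Then $\sigma\le\frac1{20}$, $u\le\frac12-2\sigma$ and $c_+\le\frac54$. So $I_1\ge7\cdot11.6+8-3-57>0$. Next, $p_1\ge\frac34(n-2)$ and $p_2\ge\frac98(n-1)+2$, whence
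\[
 (n+4)^2(n+6)I_2\ge0.305n^3+0.61n^2-13.35n-75.18>0 .
\]
From $n+1\le\lambda\le n+2$ we get
\[
 \chi\le\frac34-\frac13=\frac5{12},\qquad u\chi\le\frac{n(n+4)}{4(n+1)^2}-\frac u3\le\frac3{10}-\frac u3 .
\]
Since $L_X\le3\sigma$, it follows that
\[
 I_X\ge\frac{11}{30}-\frac49u-\frac{u^2}6-3\sigma\ge\frac{37}{360}-\frac{16}9\sigma-\frac23\sigma^2>0.01 .
\]
Finally $L_Y\le0.72$ and $M_n\le0.4$. For the latter, use the first entry of the minimum when $n\le10$ and the second when $n\ge11$. Thus $I_Y\ge2-\frac1{24}-0.72-\frac59-0.4-\frac14>0$.

\subsection{Proof of Proposition~\ref{prop:transplant}}
Let $\widehat\Phi=\min\{\Phi,d\}$. We have $\int_{\R^n\setminus\mathcal E}\alpha=\int_{\mathcal E}(1-\alpha)$, so Lemma~\ref{lem:pointwise} gives
\[
 \int\mathcal F\alpha\ge|B|\bigl(\av{\widehat\Phi}-w\bigr)+\int_{\mathcal E}(d-\widehat\Phi)(1-\alpha).
\]
The second term is nonnegative. By \eqref{eq:total}, \eqref{eq:I3} and \eqref{eq:YX}, the first is nonnegative, and it is positive if $X>0$.

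In the case of equality, Lemma~\ref{lem:Gamma} therefore shows that all $q_i=1$. Then $\widehat\Phi=F_1<d$ in $B$, so $\alpha=1$ almost everywhere in $B$. The mass constraint gives $\alpha=\1_B$.\qed

\section{Folding and the choice of axes}\label{sec:fold}
Let $\varphi_0,\varphi_1,\dots$ be orthonormal Neumann eigenfunctions of $\Om$, with $\varphi_0$ a positive constant. Folding across a hyperplane comes from \cite{BH,FL}. Since $G$ is not radial, we must also choose a frame. We do so by a parity count of the kind used for the Borsuk--Ulam theorem on Stiefel manifolds; see \cite{CCFH}.

\begin{proposition}\label{prop:fold}
Let $k\in\{1,2\}$. There is a Lipschitz map $\Psi:\R^n\to\R^n$ such that the functions $P_i=G_i\circ\Psi$ satisfy
\begin{equation}\label{eq:orth}
 \int_\Om P_i\varphi_j=0\qquad(1\le i\le n,\quad0\le j\le i+k-2).
\end{equation}
If $k=1$, then $\Psi$ is an isometry. If $k=2$, it is an isometry on each side of a hyperplane.
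\end{proposition}

\begin{proof}
Put $m=n+k-1$, and denote the columns of $V\in O(m)$ by $v_{2-k},\dots,v_n$. We first define a map $\mathcal S:\R^n\to\operatorname{span}\{v_1,\dots,v_n\}$. For $k=1$ it is the identity.

For $k=2$, write $v_0=(\nu,c)\in\R^n\times\R$, and suppose first that $c\ge0$. Let $F_{v_0}$ be the fold onto the half-space $\{x\cdot\nu\le c\}$: it fixes this half-space and reflects its complement. For $\nu=0$ it is the identity. Set $\mathcal S=\iota\circ F_{v_0}$, where
\[
 \iota(x)=\Bigl(x-\frac{(x\cdot\nu)\nu}{1+c},\ -x\cdot\nu\Bigr)
\]
is a linear isometry of $\R^n$ onto $v_0^\perp$. For $c=0$ we have
\[
 \mathcal S(x)=\bigl(x-(x\cdot\nu)\nu,\ |x\cdot\nu|\bigr),
\]
which is even in $\nu$. On any bounded set the fold is the identity when $|\nu|$ is small. So $\mathcal S(x)$ extends to all unit vectors $v_0$ as a continuous function of $(v_0,x)$ that is even in $v_0$.

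In both cases $|\mathcal S(x)|\le|x|$. Choose $M>\sup_\Om|x|$. For $(V,y)\in O(m)\times[-M,M]^n$ put
\[
 \Psi(x)=\bigl(v_i\cdot\mathcal S(x)-y_i\bigr)_{i=1}^n,
\]
and let $g_{ij}(V,y)$ be the integrals in \eqref{eq:orth}. There are $n+\binom m2$ of them, which is the dimension of the parameter space.

The group $\mathbb Z_2^m$ acts freely on this space. Its generators are $(v_i,y_i)\mapsto(-v_i,-y_i)$ for $1\le i\le n$ and, if $k=2$, $v_0\mapsto-v_0$. By the symmetries of $G$, the function $g_{ij}$ changes sign under the $i$th generator and is invariant under the others. Since $x_iG_i\ge0$, we also have $y_ig_{i0}\le0$ when $|y_i|=M$.

The map $g^0$ given by
\[
 g^0_{i0}=-y_i,\qquad g^0_{ij}=v_i\cdot e_j\quad(1\le j\le i+k-2)
\]
has the same equivariance. Its components with $j\ge1$ are the entries of $V$ above the diagonal. So $g^0$ vanishes exactly when $y=0$ and $V$ is diagonal. These zeros are nondegenerate and form a single orbit.

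Suppose that $g$ has no zero. By the sign condition, the homotopy $(1-\theta)g+\theta g^0$ then has no zero on the boundary of the parameter space. It descends to a homotopy of sections of a vector bundle over the quotient of $O(m)\times(-M,M)^n$, and its zero set is compact. The number of zeros modulo $2$ is invariant under such a homotopy. It is $0$ for $g$ and $1$ for $g^0$, a contradiction.
\end{proof}

\section{Proof of the inequality in Theorem~\ref{thm:main}}\label{sec:proof}
By scaling we may assume $|\Om|=k|B|$. Put
\[
 \Theta=\frac1\lambda\Bigl(\prod_{j=k}^{n+k-1}\mu_j(\Om)\Bigr)^{1/n}.
\]
We suppose $\Theta\ge1$ and show that $\Theta=1$. The numbers $q_i=\mu_{i+k-1}(\Om)/(\Theta\lambda)$ are positive and have product $1$. Let $G$ be the associated field \eqref{eq:G}, and take $\Psi$ and $P_i$ from Proposition~\ref{prop:fold}.

If $k=1$, let $\Om_1=\Om$. If $k=2$, let $\Om_1,\Om_2$ be the parts of $\Om$ on the two open sides of the hyperplane. The density
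\[
 \alpha=\frac1k\sum_{l=1}^k\1_{\Psi(\Om_l)}
\]
satisfies $0\le\alpha\le1$ and $\int\alpha=|B|$. By \eqref{eq:orth}, the variational principle and a change of variables,
\[
 0\ge\sum_{i=1}^n\int_\Om\bigl(\mu_{i+k-1}(\Om)P_i^2-|\nabla P_i|^2\bigr)
 =k\int\mathcal F\alpha+k(\Theta-1)\lambda\int\sum_iq_iG_i^2\,\alpha .
\]
Both terms on the right are nonnegative, the first by Proposition~\ref{prop:transplant}. So both vanish. The equality statement of that proposition gives
\begin{equation}\label{eq:rigid}
 q_1=\dots=q_n=1,\qquad\alpha=\1_B\quad\text{a.e.}
\end{equation}
In particular $G$ is Weinberger's field and $\int|G|^2\alpha>0$. Hence $\Theta=1$, and \eqref{eq:main} follows.

\section{Equality and geometric rigidity}\label{sec:equality}
For $k$ disjoint balls of radius $R$, the eigenvalue $0$ has multiplicity $k$. The next eigenvalue is $\mu_1(B_R)$, with multiplicity $kn$. So equality holds in \eqref{eq:main}.

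Conversely, equality means $\Theta=1$, and the preceding section yields \eqref{eq:rigid}. Each $\Psi(\Om_l)$ then equals $B$ up to a null set. Thus $\Om$ agrees almost everywhere with a union $\Om'$ of $k$ disjoint open unit balls. Both sets are open, so they have the same closure. A Lipschitz open set is the interior of its closure, and so is $\Om'$ because $n\ge2$. Therefore $\Om=\Om'$, and Theorem~\ref{thm:main} is proved.\qed

\section{The optimal exponent and curved space forms}\label{sec:last}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
For the unit ball of $\R^m$ with $m\ge8$, Lemma~\ref{lem:radial} gives $m+1\le\mu_1=\dots=\mu_m\le m+2$. Moreover $\mu_{m+1}\ge2m$. Indeed, angular degrees at least $2$ have Rayleigh quotient at least $2m$, and the remaining positive eigenvalues of degrees $0$ and $1$ are at least $j_{m/2,1}^2>m^2/4$.

Let $n_1=\lfloor n/2\rfloor$ and $n_2=n-n_1$. Let $\Om$ be the product of a ball of radius $\sqrt{3n_1/2}$ in $\R^{n_1}$ and a ball of radius $\sqrt{n_2}$ in $\R^{n_2}$. By separation of variables, as $n\to\infty$,
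\[
 \mu_1(\Om)=\dots=\mu_{n_1}(\Om)\to\tfrac23,\qquad \mu_{n_1+1}(\Om)=\dots=\mu_n(\Om)\to1 .
\]
Stirling's formula gives $|\Om|^{2/n}\to2\pi e\sqrt{3/2}$ and $\lambda|B|^{2/n}\to2\pi e$. So $\mu_1(B_R)\to\sqrt{2/3}$ for both values of $k$. The claim follows from $\frac12\bigl((2/3)^p+1\bigr)>(2/3)^{p/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curved}]
Write $\lambda_R=\mu_1(B_R)$. We use the following result of Chen and Yang \cite[Section~4 and Propositions~5.2, 5.3]{CY}, whose proof does not require $\mu_2(\Om)>0$. There are $n$ functions in $H^1(\Om)$, orthogonal to $\varphi_0$ and $\varphi_1$, whose mass and energy matrices satisfy
\[
 \mathbf M\succeq a_0I+\mathbf Z,\qquad\mathbf K\preceq\lambda_Ra_0I-\gamma\mathbf Z
\]
for some $a_0>0$ and some symmetric matrix $\mathbf Z$ of trace zero. (A positive constant has been absorbed into $\mathbf Z$.)

Let $\zeta_1\ge\dots\ge\zeta_n$ be the eigenvalues of $\mathbf Z$. If $a_0+\zeta_j>0$, the min--max principle on the span of the first $j$ eigenvectors gives
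\[
 \mu_{j+1}(\Om)\le\frac{\lambda_Ra_0-\gamma\zeta_j}{a_0+\zeta_j},
 \qquad\text{that is,}\qquad
 \frac1{\mu_{j+1}(\Om)+\gamma}\ge\frac{a_0+\zeta_j}{(\lambda_R+\gamma)a_0}.
\]
The last inequality is trivial if $a_0+\zeta_j\le0$. Summing over $j$ proves the theorem.
\end{proof}

\end{document}
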